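\documentclass{iopart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Th}{Theorem}

\begin{document}

\title{Asymptotic superpotential for coupled channels with
threshold differences: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Samsonov, Sparenberg and Baye
on the limit at infinity of the superpotential of a coupled-channel SUSY
transformation with different thresholds.
The reduction of the factorization solution to a canonical form is
replaced by a count of linearly independent rows and one Wronskian.
The potential only needs to be integrable at infinity, and the same count
gives the limit when some thresholds coincide.
The argument is illustrated on three- and two-channel examples.
\end{abstract}


\section{Introduction}

Supersymmetric (SUSY) transformations provide exactly-solvable
coupled-channel potentials for use in inverse scattering
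(see the review \cite{baye:14}).
Their effect on the Jost matrix involves the limit $U(\infty)$ of the
matrix superpotential, so this limit has to be known.
For different thresholds, a particular case was treated by Amado, Cannata
and Dedonder \cite{amado:88}.
The general result was announced in \cite{sparenberg:06} and is the main
theorem (Theorem 2) of Samsonov, Sparenberg and Baye \cite{samsonov:07}.
It states that $U(\infty)$ is diagonal with entries $\pm\kappa_i$, where
$\kappa_i$ are the factorization wave numbers, and it determines each sign
from the coefficients of the growing part of the factorization solution.

The proof in \cite{samsonov:07} has three stages.
First, the coefficient matrices $C$ and $D$ of the growing and decaying
parts are brought to a simultaneous block canonical form.
This takes permutations of rows and columns, two block factorizations,
the solution of the symmetry constraints and an invertibility argument for
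one block.
Next, a pattern of zeros in another block is used to prove a decay lemma.
Finally, the superpotential is computed from the asymptotic block matrices.
The same method was adapted in \cite{pupasov:09} to the case where all
thresholds are equal.
The theorem is restated in \cite{baye:14}, and we know of no other proof
of it.

The aim of this note is to prove the theorem with no canonical form and no
decay lemma.
We list the $2N$ rows of $C$ and $D$, where $N$ is the number of channels,
by decreasing growth rate of the solutions which they multiply.
Exactly $N$ of them are independent of their predecessors.
A Wronskian shows that no channel contains two such rows.
Hence every channel contains one, and this row fixes the sign.

The ideas behind this count are classical.
Sorting the solutions of a linear system by growth rate goes back to
Lyapunov \cite{lyapunov:07}.
That a Lagrangian subspace has one pivot in each pair of conjugate
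coordinates is the fact used to label the Schubert cells of the Lagrangian
Grassmannian (see e.g.\ \cite{kim:23}).
Such cells describe the long-time behaviour of matrix Riccati equations
with constant coefficients \cite{shayman:86}, which here correspond to a
zero initial potential; see also \cite{freiling:95} for non-symmetric and
non-autonomous equations.
Our contribution is to apply the count directly to the Jost solutions,
where it proves the whole theorem in a few lines.
None of the results just mentioned is assumed.

Section 2 fixes the notation for the Jost solutions.
In Section 3 we state and prove the theorem, and then extend it to
arbitrary coincidences of thresholds, a case left aside in
\cite{samsonov:07}.
Examples are given in Section 4 and concluding remarks in Section 5.


\section{Multichannel Jost solutions}

Consider $N$ channels with thresholds $\Delta_1,\ldots,\Delta_N$ and a real
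energy $\mathcal E$ below all of them.
The radial Schr\"odinger equation at this energy is
\begin{equation}\label{schr}
-\psi''+V(r)\psi=-\kappa^2\psi
\end{equation}
where $\kappa=\mbox{diag}\,(\kappa_1,\ldots,\kappa_N)$ and
$\kappa_i=\sqrt{\Delta_i-\mathcal E}>0$.
The $N\times N$ matrix $V$ is real and symmetric, and its entries are
integrable on some half line $[a,\infty)$, on which we work.
This includes the exponentially short-ranged potentials of
\cite{samsonov:07}, and also allows centrifugal terms.

For a vector solution $\psi$, a real number $\lambda$ (the exponent) and a
constant vector $p$, we write $\psi\sim\rme^{\lambda r}p$ when
\begin{equation}\label{sim}
\rme^{-\lambda r}\psi(r)\to p
\qquad
\rme^{-\lambda r}\psi'(r)\to\lambda p
\qquad (r\to\infty).
\end{equation}
This relation is clearly preserved when solutions with smaller exponents
are added to $\psi$.

Let $e_1,\ldots,e_N$ be the standard basis of ${\mathbb R}^N$.
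The Jost solutions are real solutions of \eref{schr} such that
\begin{equation}\label{Jost}
g_i\sim\rme^{\kappa_i r}e_i
\qquad
f_i\sim\rme^{-\kappa_i r}e_i
\qquad i=1,\ldots,N.
\end{equation}
In the notation of \cite{samsonov:07} they are the columns of
$f(-\rmi\kappa,r)$ and $f(\rmi\kappa,r)$, respectively.
Their existence is part of the setting there.
It follows from Levinson's asymptotic theorem
\cite{coddington:55,eastham:89}:
if $A$ is a constant diagonalizable matrix, $Az=\lambda z$, and $B(r)$ is
integrable on $[a,\infty)$, then $y'=(A+B)y$ has a solution with
$\rme^{-\lambda r}y\to z$.
One applies it to $y=(\psi,\psi')$, with $\lambda=\pm\kappa_i$ and
$z=(e_i,\pm\kappa_ie_i)$, and takes real parts.
The solutions \eref{Jost} are not unique, and any choice will do.
A non-trivial combination of them has a non-zero leading term, so they form
a basis of the $2N$-dimensional solution space.

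The Wronskian of two vector or matrix solutions,
$W[\psi,\chi]=\psi^T\chi'-\psi'^T\chi$, is constant because $V$ is
symmetric.
Evaluating it at infinity with \eref{sim} gives
\begin{equation}\label{Wr}
W[\psi,\chi]=-2\lambda\,p^Tq
\qquad\mbox{if}\quad
\psi\sim\rme^{\lambda r}p
\quad\mbox{and}\quad
\chi\sim\rme^{-\lambda r}q.
\end{equation}


\section{Multichannel SUSY transformations}

A SUSY transformation replaces $V$ by $V-2U'$, where
\begin{equation}\label{U}
U(r)=\sigma'(r)\sigma^{-1}(r)
\end{equation}
is the superpotential.
The factorization solution $\sigma$ is a real $N\times N$ matrix solution
of \eref{schr} with two properties.
Its columns are linearly independent solutions, which holds as soon as
$\sigma$ is invertible at one point, and
\begin{equation}\label{self}
W[\sigma,\sigma]=0
\end{equation}
which expresses the symmetry of $U$.
Nothing is assumed at the origin, so the transformation may be conservative
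or not.

There are unique real constant matrices $C$ and $D$ such that
$\sigma=f(-\rmi\kappa,r)C+f(\rmi\kappa,r)D$.
Denoting their rows by $c_i$ and $d_i$, we have for every column
$v\in{\mathbb R}^N$
\begin{equation}\label{expand}
\sigma v=\sum_{i=1}^N(c_iv)\,g_i+\sum_{i=1}^N(d_iv)\,f_i.
\end{equation}

\subsection{Asymptotic behaviour of superpotential}

Let the thresholds be different, and number the channels so that
$\kappa_1>\kappa_2>\ldots>\kappa_N$.
We list the terms of \eref{expand} by decreasing exponent:
\begin{equation}\label{list}
\begin{array}{l|cccccc}
\mbox{exponent} & \kappa_1 & \ldots & \kappa_N &
                 -\kappa_N & \ldots & -\kappa_1\\
\mbox{solution} & g_1 & \ldots & g_N & f_N & \ldots & f_1\\
\mbox{row}      & c_1 & \ldots & c_N & d_N & \ldots & d_1
\end{array}
\end{equation}
A row is called a {\em pivot} if it is not in the span of the rows preceding
it in this list (so $c_1$ is a pivot if it is non-zero).
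The pivots in any initial part of the list form a basis of the span of that
part.
In particular, $R=\mbox{rank}\,C$ of the rows $c_i$ are pivots, and they
are determined by $C$ alone.

\begin{Th}[Samsonov, Sparenberg and Baye]\label{Th:main}
The matrix $\sigma(r)$ is invertible for all large $r$, and
$U(r)\to\Lambda=\mbox{\rm diag}\,(u_1,\ldots,u_N)$ as $r\to\infty$, where
\begin{equation}\label{signs}
u_i=\left\{
\begin{array}{ll}
+\kappa_i & \mbox{if $c_i$ is a pivot}\\
-\kappa_i & \mbox{otherwise.}
\end{array}\right.
\end{equation}
\end{Th}

\begin{proof}
If all $2N$ rows annihilate a column $v$, then $\sigma v\equiv0$ by
\eref{expand}, so $v=0$.
The rows therefore have rank $N$, and there are exactly $N$ pivots.

A pivot lies outside the span of its predecessors, so some column has
product 1 with the pivot and product 0 with all its predecessors.
By \eref{expand}, $\sigma$ maps this column to the Jost solution standing
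above the pivot in \eref{list}, plus solutions with smaller exponents.
Thus
\begin{eqnarray}
\sigma v\sim\rme^{\kappa_ir}e_i
&\qquad\mbox{for some $v$, if $c_i$ is a pivot}\label{plus}\\
\sigma w\sim\rme^{-\kappa_ir}e_i
&\qquad\mbox{for some $w$, if $d_i$ is a pivot.}\label{minus}
\end{eqnarray}
Rows $c_i$ and $d_i$ cannot both be pivots, since \eref{self} and
\eref{Wr} would then give
\begin{equation}\label{clash}
0=v^TW[\sigma,\sigma]\,w=W[\sigma v,\sigma w]=-2\kappa_i.
\end{equation}
There are $N$ pivots and $N$ pairs $(c_i,d_i)$, so each pair contains
exactly one pivot.

For every $i$, either \eref{plus} or \eref{minus} now provides a column
$t_i$ with $\sigma t_i\sim\rme^{u_ir}e_i$.
For the matrix $T=(t_1,\ldots,t_N)$ this means
\begin{equation}\label{limits}
\sigma T\rme^{-\Lambda r}\to I
\qquad
\sigma'T\rme^{-\Lambda r}\to\Lambda.
\end{equation}
By the first limit, $T$ is invertible and so is $\sigma(r)$ for large $r$.
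Hence
$U=(\sigma'T\rme^{-\Lambda r})(\sigma T\rme^{-\Lambda r})^{-1}\to\Lambda$.
\end{proof}

Let us check that this is Theorem 2 of \cite{samsonov:07}.
There, the $R$ channels with a plus sign are picked one after another and
renumbered $1,\ldots,R$.
At each step one takes the highest threshold whose row of $C$ is
independent of the rows already picked.
Once the first $m$ pivots have been picked ($0\le m<R$), the first row of
\eref{list} outside their span is the next pivot.
By induction, the rows picked are exactly the pivots of $C$.
In \cite{samsonov:07} the rows of $C$ are also rescaled by
$\kappa_i^{1/2}$ and its columns are permuted, but neither operation changes
which rows are pivots.

The symmetry condition enters the proof only through \eref{clash}.
One may equally start from its algebraic form in \cite{samsonov:07}, which
in our normalization reads $C^T\kappa D-D^T\kappa C=0$.
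The same two columns contradict it, because $Cw=0$ and
$(Cv)^T\kappa Dw=\kappa_i$.

\subsection{Coinciding thresholds}

The count also works when some of the $\kappa_i$ are equal, provided rows
with the same exponent are taken together.
For each distinct value $\mu$ of the $\kappa_i$, let $P_\mu$ be the diagonal
projector onto the channels with $\kappa_i=\mu$.
Let $\Pi_\mu$ be the orthogonal projector onto
\begin{equation}\label{Lmu}
L_\mu=\{P_\mu Cv:\ v\in{\mathbb R}^N,\
P_\nu Cv=0\ \mbox{for all}\ \nu>\mu\}.
\end{equation}

\begin{Th}\label{Th:equal}
For arbitrary thresholds, $\sigma(r)$ is invertible for all large $r$ and
\begin{equation}\label{Ugen}
U(\infty)=\sum_\mu\mu\,(2\Pi_\mu-P_\mu).
\end{equation}
\end{Th}

\begin{proof}
Put $M_\mu=P_\mu C$ and $M_{-\mu}=P_\mu D$.
For each exponent $\lambda=\pm\mu$, let $K_\lambda$ be the common kernel of
the $M_\nu$ with $\nu>\lambda$, and let $L_\lambda=M_\lambda K_\lambda$.
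This agrees with \eref{Lmu} for $\lambda>0$.
By \eref{expand},
\begin{equation}\label{lead}
\sigma v\sim\rme^{\lambda r}M_\lambda v
\qquad\mbox{for}\quad v\in K_\lambda.
\end{equation}
Imposing the conditions $M_\lambda v=0$ in decreasing order of $\lambda$
reduces ${\mathbb R}^N$ to $\{0\}$, and the step $\lambda$ lowers the
dimension by $\dim L_\lambda$.
Hence $\sum_\lambda\dim L_\lambda=N$.

By \eref{Wr}, \eref{self} and \eref{lead}, $L_\mu$ is orthogonal to
$L_{-\mu}$.
Both lie in the range of $P_\mu$, so all the $L_\lambda$ are mutually
orthogonal and their sum is ${\mathbb R}^N$.
In particular, the orthogonal projector onto $L_{-\mu}$ is $P_\mu-\Pi_\mu$.

Choose a basis $z_1,\ldots,z_N$ of ${\mathbb R}^N$ with
$z_j\in L_{\lambda_j}$.
By \eref{lead} there are columns $t_j$ with
$\sigma t_j\sim\rme^{\lambda_jr}z_j$.
With $Z=(z_1,\ldots,z_N)$, $T=(t_1,\ldots,t_N)$ and
$\Lambda=\mbox{diag}\,(\lambda_1,\ldots,\lambda_N)$, the two limits in
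\eref{limits} become $Z$ and $Z\Lambda$.
Thus $\sigma(r)$ is invertible for large $r$ and $U\to Z\Lambda Z^{-1}$.
This matrix acts on each $L_\lambda$ as multiplication by $\lambda$, which
is \eref{Ugen}.
\end{proof}

When all thresholds are equal, $L_\mu$ is the range of $C$ and \eref{Ugen}
reduces to the limit found in \cite{pupasov:09}.


\section{Examples}

In both examples $V\equiv0$, so that
$\sigma=\rme^{\kappa r}C+\rme^{-\kappa r}D$.

\subsection{A $3\times3$ model with rank $C=2$}

With channels numbered by decreasing threshold, the three-channel example of
\cite{samsonov:07} corresponds to
\begin{equation}
C=\kappa^{-1/2}
\left(\begin{array}{ccc}1&0&0\\q&0&0\\0&0&1\end{array}\right)
\qquad
D=\kappa^{-1/2}
\left(\begin{array}{ccc}0&-q&x\\0&1&0\\x&0&0\end{array}\right)
\end{equation}
with real $q$ and $x$.
In the list $c_1,c_2,c_3,d_3,d_2,d_1$ the pivots are $c_1$, $c_3$ and $d_2$,
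one for each channel.
Theorem \ref{Th:main} gives
$U(\infty)=\mbox{diag}\,(\kappa_1,-\kappa_2,\kappa_3)$, in agreement with
the explicit superpotential of \cite{samsonov:07}.

If instead $\kappa_1=\kappa_2>\kappa_3$, then $L_{\kappa_1}$ is spanned by
$e_1+qe_2$ and $L_{\kappa_3}$ by $e_3$.
By Theorem \ref{Th:equal}, $U(\infty)$ is block diagonal, with blocks
\begin{equation}
\frac{\kappa_1}{1+q^2}
\left(\begin{array}{cc}1-q^2&2q\\2q&q^2-1\end{array}\right)
\qquad\mbox{and}\qquad\kappa_3.
\end{equation}

\subsection{A $2\times2$ model with non-zero self-Wronskian}

Condition \eref{self} cannot be dropped.
For $\kappa_1>\kappa_2$, take
\begin{equation}
\sigma=\left(\begin{array}{cc}
\rme^{\kappa_1r}&\rme^{-\kappa_1r}\\ \rme^{\kappa_2r}&0
\end{array}\right)
\qquad
U=\left(\begin{array}{cc}
-\kappa_1&2\kappa_1\rme^{(\kappa_1-\kappa_2)r}\\0&\kappa_2
\end{array}\right).
\end{equation}
There are still two pivots, $c_1$ and $d_1$, but both belong to the first
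channel.
This is the situation excluded by \eref{clash}, and $U$ is unbounded.


\section{Conclusion and perspectives}

The limit of the superpotential, with all its signs, follows from one rank
count and one Wronskian.
The proof works with the exact factorization solution throughout and uses
only the leading terms of the Jost solutions.
For this reason it covers all potentials integrable at infinity, and it
extends to any pattern of equal and different thresholds.

The canonical form of \cite{samsonov:07} remains useful for counting
parameters and for writing explicit partners of the zero potential, but it
is not needed to find $U(\infty)$.
A natural next step is to treat Coulomb tails, which are not integrable and
add powers of $r$ to the leading terms \eref{Jost}.


\end{document}
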